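\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\flt}{Flt}
\DeclareMathOperator{\width}{width}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Lattice width, lattice coverings, and unimodular simplices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Averkov, Hofscheier and Nill proved that a convex body in $\R^d$ contains a unimodular simplex if its lattice width is at least $2d$ times the flatness constant, and a real translate of one if its width is at least $d$ times that constant. We prove this by one short induction, which uses a single segment in each step and needs neither successive minima nor parallelepipeds. The argument is self-contained and lowers the factor $2d$ to $d+1$. We also record by-products on generalized flatness constants and spanning lattice polytopes.
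\end{abstract}

\maketitle

\section{Summary}

This note revisits the main theorem of \cite{AHN}, which finds unimodular simplices in convex bodies of large lattice width. It contains:

\begin{enumerate}
\item A proof of that theorem from the definitions, with a better constant (Theorem~\ref{thm:main}).
\item An explicit bound on the generalized flatness constants of the standard simplex (Proposition~\ref{prop:explicit}).
\item A bound on the width of non-spanning lattice polytopes that saves a factor of $d$ (Proposition~\ref{prop:spanning}).
\end{enumerate}

\subsection*{Organization of the paper}
The results are stated and compared with earlier work in Section~\ref{sec:results}. The whole proof of Theorem~\ref{thm:main} is Section~\ref{sec:proof}. The two propositions play no role in it and are proved afterwards, in Section~\ref{sec:further}.

\section{The main results and their relation to earlier work}
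\label{sec:results}

\subsection{Unimodular simplices in wide convex bodies}

We use the terminology of \cite{AHN}. A \emph{convex body} is a non-empty compact convex set $K \subseteq \R^d$. For a linear functional $u$ we write $\width_u(K)$ for the length of the interval $u(K)$. The \emph{(lattice) width} of $K$ and the \emph{flatness constant} are
\[
  \width(K) \coloneqq \inf_{u \in (\Z^d)^* \setminus \{0\}} \width_u(K),
  \qquad
  \flt(d) \coloneqq \sup_{K \cap \Z^d = \emptyset} \width(K),
\]
the supremum being over convex bodies in $\R^d$. By Khinchin's flatness theorem $\flt(d)$ is finite. Mayrhofer, Schade and Weltge \cite{MSW} showed that $\flt(d) \ge 2d - O(\sqrt d)$, and a recent preprint of Wang and Xue \cite[Theorem~1.1]{WX} gives $\flt(d) \le 2d$. None of our proofs depends on these estimates.

An \emph{$\R$-unimodular copy} of a set is its image under a map $x \mapsto Ax+b$ with $A \in \GL(d,\Z)$ and $b \in \R^d$. If $b \in \Z^d$, one speaks of a \emph{unimodular copy}. Let $\Delta_d \coloneqq \conv(0,e_1,\ldots,e_d)$ be the standard simplex. Its $\R$-unimodular copies are the simplices
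\[
  \conv(p,\, p+b_1,\ldots,\, p+b_d), \qquad p \in \R^d, \quad b_1,\ldots,b_d \text{ a basis of } \Z^d,
\]
and its unimodular copies are those with $p \in \Z^d$.

\begin{thm}
  \label{thm:main}
  Let $d \ge 1$. A convex body $K \subseteq \R^d$ contains
  \begin{enumerate}
  \item a unimodular copy of $\Delta_d$ if $\width(K) \ge (d+1)\flt(d)$;
  \item an $\R$-unimodular copy of $\Delta_d$ if $\width(K) \ge d \flt(d)$.
  \end{enumerate}
\end{thm}

With $2d$ in place of $d+1$, this is \cite[Theorem~2.1]{AHN}. Since $d+1 \le 2d$, that theorem follows in full.

\subsection{Comparison with earlier arguments}

The only earlier proof we know of is the one in \cite[Section~4]{AHN}. It shrinks $K$ to a body $C$ whose lattice translates cover $\R^d$. An inequality of Kannan and Lov\'asz \cite[Lemma~2.4]{KL}, between the last successive minimum of $C-C$ and the covering radius of $C$, then supplies $d$ segments in $C$ whose edge vectors are linearly independent lattice vectors. Their Minkowski sum is a parallelepiped. A separate induction, over pairs of consecutive lattice slices, finds the simplex in this parallelepiped for part~(2) and in its double for part~(1).

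We keep from \cite{AHN} the passage to a covering and the use of Minkowski sums. The simplification is to run the induction on the covering property itself, which survives projection along a lattice vector. Each step then needs just one segment, and one segment exists because $\R^d$ is connected. This makes both the Kannan--Lov\'asz inequality and the lemma on parallelepipeds unnecessary. Moreover, part~(1) no longer needs its own construction, as it follows from part~(2) by one translation.

Projecting and lifting is a classical technique. Kannan and Lov\'asz \cite{KL} bound covering radii by projecting along short lattice vectors, and the existence of our one segment is a weak form of their inequality. In work on unimodular covers, Bruns and Gubeladze \cite[Lemma~5.1]{BG} lift lattice bases along an extreme ray of a cone. The closest relative of our lifting step is in the work of Oertel and Wengiel \cite[proof of Lemma~4.1]{OW}, who project a dilated lattice simplex along an edge, lift a unimodular simplex, and add one vertex.

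\subsection{Generalized flatness constants}

In \cite{AHN}, the supremum of the widths of convex bodies containing no unimodular (respectively, no $\R$-unimodular) copy of $\Delta_d$ is denoted by $\flt_d(\Delta_d)$ (respectively, $\flt_d^\R(\Delta_d)$). In the plane these numbers are $10/3$ and $2$, by Codenotti, Hall and Hofscheier \cite{CHH}. As our induction asks for only one segment at a time, we may also obtain the segment from Minkowski's theorem, as in the proof of the flatness theorem in \cite{KL}.

\begin{prop}
  \label{prop:explicit}
  For $d \ge 1$ we have
  \[
    \flt_d^\R(\Delta_d) \le \frac{d(d+3)}{\pi}
    \qquad\text{and}\qquad
    \flt_d(\Delta_d) \le \frac{d(d+3)}{\pi} + \flt(d).
  \]
\end{prop}

For comparison, by \cite{MSW} the bounds $d\flt(d)$ and $2d\flt(d)$ of \cite{AHN} are at least $(2-o(1))d^2$ and $(4-o(1))d^2$.

\begin{quest}
  Is $\flt_d(\Delta_d)$ bounded by an absolute constant times $\flt(d)$?
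\end{quest}

\subsection{Spanning lattice polytopes}

A lattice polytope $P \subseteq \R^d$ is \emph{spanning} if the differences of its lattice points generate $\Z^d$. By \cite[Corollary~2.6]{AHN}, this holds once $\width(P) \ge 2d\flt(d)$. Here the connectedness argument suffices without any induction, and the factor $d$ disappears.

\begin{prop}
  \label{prop:spanning}
  A lattice polytope $P \subseteq \R^d$ is spanning whenever $\width(P) \ge 2\flt(d)$.
\end{prop}

Together with \cite{WX}, this bounds the width of a non-spanning lattice polytope by $4d$. Seb\H{o}'s empty lattice $d$-simplices of width $d-2$ \cite{Sebo} are non-spanning for $d \ge 4$, so the maximal width asked for in \cite[Question~3]{AHN} is of order $d$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We use two elementary facts: $sC+tC=(s+t)C$ for convex $C$ and $s,t \ge 0$, and every primitive vector of $\Z^d$ is sent to $e_d$ by some matrix in $\GL(d,\Z)$.

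\begin{lem}
  \label{lem:cover}
  If $C \subseteq \R^d$ is a convex body with $C+\Z^d=\R^d$, then $dC$ contains an $\R$-unimodular copy of $\Delta_d$.
\end{lem}

\begin{proof}
  We use induction on $d$, the case $d=0$ being trivial. For $d \ge 1$, the non-empty closed sets $C$ and $C+(\Z^d \setminus \{0\})$ cover the connected space $\R^d$, so they meet. Hence two points of $C$ differ by a non-zero lattice vector, which by convexity we may take to be primitive. Replacing $C$ by an $\R$-unimodular copy affects neither the hypothesis nor the conclusion, so we may assume that $C$ contains the segment $[0,e_d]$.

  Let $\pr \colon \R^d \to \R^{d-1}$ forget the last coordinate. Then $\pr(C)+\Z^{d-1}=\R^{d-1}$. By induction there are points $p,p_1,\ldots,p_{d-1} \in (d-1)C$ such that the vectors $\pr(p_i-p)$ form a basis of $\Z^{d-1}$. Round the last coordinate of $p_i-p$ up to an integer, and call the result $b_i$. Together with $b_d \coloneqq e_d$, the vectors $b_1,\ldots,b_{d-1}$ form a basis of $\Z^d$, as one sees by expanding their determinant along $b_d$. Since $p+b_i \in p_i+[0,e_d]$ for $i<d$, we have
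  \[
    p,\, p+b_1,\ldots,\, p+b_d \;\in\; (d-1)C+[0,e_d] \;\subseteq\; dC. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For a convex body $C \subseteq \R^d$ we have:
  \begin{equation}
    \label{eq:flat}
    \text{if $\width(C) \ge \flt(d)$, then every translate of $C$ meets $\Z^d$, that is, $C+\Z^d=\R^d$.}
  \end{equation}
  Indeed, if $x+C$ missed $\Z^d$, then by compactness so would $x+C+[0,\varepsilon]^d$ for some $\varepsilon>0$, and this body has width at least $\flt(d)+\varepsilon$.

  Part~(2) is now Lemma~\ref{lem:cover} for $C=\frac1d K$. For part~(1), let $C=\frac1{d+1}K$. The lemma gives an $\R$-unimodular copy $S \subseteq dC$ of $\Delta_d$. Take a vertex $p$ of $S$ and, by \eqref{eq:flat}, a point $c \in C$ with $p+c \in \Z^d$. Then $S+c \subseteq dC+C=K$ is a unimodular copy of $\Delta_d$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:explicit} and~\ref{prop:spanning}}
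\label{sec:further}

The first proof uses two published results. Minkowski's theorem states that an origin-symmetric convex set in $\R^d$ contains a non-zero lattice point if its volume exceeds $2^d$, or if it is compact and its volume equals $2^d$. Kuperberg's inequality \cite{Kup} gives $\vol(B)\vol(B^\circ) \ge \pi^d/d!$ for every full-dimensional origin-symmetric convex body $B \subseteq \R^d$ with polar body $B^\circ$.

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
  Put $\gamma_d \coloneqq 2(d+1)/\pi$ and $w_d \coloneqq \gamma_1+\cdots+\gamma_d = d(d+3)/\pi$. For the first bound it suffices to show that $w_dC$ contains an $\R$-unimodular copy of $\Delta_d$ whenever $C \subseteq \R^d$ is a convex body with $\width(C) \ge 1$. This is clear for $d=1$, so let $d \ge 2$ and $B \coloneqq C-C$.

  The interior of $B^\circ$ is $\{u : \width_u(C)<1\}$ and contains no non-zero lattice point. Hence $\vol(B^\circ) \le 2^d$. In particular $B$ is full-dimensional, since otherwise $B^\circ$ would contain both a ball and a line. By Kuperberg's inequality and $d! \le (\frac{d+1}{2})^d$,
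  \[
    \vol(\gamma_d B) \ge \frac{\gamma_d^d\,\pi^d}{2^d\, d!} = \frac{(d+1)^d}{d!} \ge 2^d.
  \]
  So two points of $\gamma_dC$ differ by a non-zero lattice vector, and as before we may assume $[0,e_d] \subseteq \gamma_dC$. Since $\width_u(\pr(C)) = \width_{u \circ \pr}(C)$, we have $\width(\pr(C)) \ge 1$. By induction there are $p,p_1,\ldots,p_{d-1} \in w_{d-1}C$ such that the vectors $\pr(p_i-p)$ form a basis of $\Z^{d-1}$. Rounding up as in Lemma~\ref{lem:cover} yields an $\R$-unimodular copy $S$ of $\Delta_d$ in $w_{d-1}C+[0,e_d] \subseteq w_dC$.

  For the second bound, \eqref{eq:flat} provides $c \in \flt(d)\,C$ such that $S+c$ has a vertex in $\Z^d$. Then $S+c$ is a unimodular copy of $\Delta_d$ in $(w_d+\flt(d))\,C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spanning}]
  Let $C \coloneqq \frac12 P$, and suppose that the differences of the lattice points of $P$ generate a proper subgroup $\Lambda$ of $\Z^d$. By \eqref{eq:flat}, the non-empty closed sets $C+\Lambda$ and $C+(\Z^d \setminus \Lambda)$ cover $\R^d$, so they meet. Thus $C$ contains points $a$ and $a+v$ with $v \in \Z^d \setminus \Lambda$. Again by \eqref{eq:flat}, there is $c \in C$ with $a+c \in \Z^d$. Now $a+c$ and $a+v+c$ are lattice points of $C+C=P$, so $v \in \Lambda$, a contradiction.
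\end{proof}

\begin{thebibliography}{MSW21}

\bibitem[AHN23]{AHN}
G.~Averkov, J.~Hofscheier, and B.~Nill, \emph{Generalized flatness constants, spanning lattice polytopes, and the Gromov width}, Manuscripta Math. \textbf{170} (2023), 147--165. Statement numbers refer to the 2019 version, arXiv:1911.03511.

\bibitem[BG02]{BG}
W.~Bruns and J.~Gubeladze, \emph{Unimodular covers of multiples of polytopes}, Doc. Math. \textbf{7} (2002), 463--480.

\bibitem[CHH21]{CHH}
G.~Codenotti, T.~Hall, and J.~Hofscheier, \emph{Generalised flatness constants: a framework applied in dimension $2$}, 2021, arXiv:2110.02770.

\bibitem[KL88]{KL}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

\bibitem[Kup08]{Kup}
G.~Kuperberg, \emph{From the Mahler conjecture to Gauss linking integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892.

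\bibitem[MSW21]{MSW}
L.~Mayrhofer, J.~Schade, and S.~Weltge, \emph{Lattice-free simplices with lattice width $2d-o(d)$}, 2021, arXiv:2111.08483.

\bibitem[OW26]{OW}
T.~Oertel and N.~Wengiel, \emph{Linear bounds for unimodular covers}, preprint, 2026, arXiv:2612.29222.

\bibitem[Seb99]{Sebo}
A.~Seb\H{o}, \emph{An introduction to empty lattice simplices}, Integer Programming and Combinatorial Optimization (Graz, 1999), Lecture Notes in Comput. Sci., vol.~1610, Springer, 1999, pp.~400--414.

\bibitem[WX26]{WX}
J.~Wang and F.~Xue, \emph{The flatness and subspace flatness conjectures}, preprint, 2026, arXiv:2612.28987.

\end{thebibliography}

\end{document}
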